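# Estimating beta-mixing coefficients at the minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Risk bounds for time series are stated in terms of $\beta$-mixing coefficients, and several estimators of these coefficients now exist. We determine how accurate an estimator can be. For Markov processes of order $d$ on a $q$-dimensional cube with a positive, $s$-Hölder transition density, the minimax risk for $\beta(a)$ is of exact order $(\log n/n)^{s/(2s+D)}/\log n$, where $D=(d+1)q$ at lag one and $D=dq$ at every later lag. Thus every coefficient but the first can be learned polynomially faster than the transition density. One estimator attains these rates without knowing $s$, and its error decays geometrically in the lag. For first-order chains on $\mathbb R^q$, the same exponents hold under geometric mixing and exponential tails, with no lower bound on the density, and we also find the minimax exponent for $\alpha$-mixing coefficients. The geometric rate at which the coefficients of a first-order chain decay is much harder to learn: on the cube, its minimax risk is of order $(\log n)^{-1/2-s/q}$.

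## 1 Introduction

A dependent sample carries less information than an independent one of the same length, and much of the theory of learning from time series is an attempt to say how much less. The usual answer involves the $\beta$-mixing coefficients $\beta(a)$, which measure how far the past is from being independent of the future $a$ steps later [3]. Given these numbers, one can convert results for independent data into results for time series [15, 20]. An analyst is rarely given them, so they must come from the same sample path, and it matters how much that path can reveal.

McDonald, Shalizi and Schervish [14] proposed the first estimator of $\beta(a)$, based on histograms. For Markov processes they stated a rate within a logarithmic factor of $n^{-1/2}$, whatever the dimension. Grünewälder and Khaleghi [5] questioned this rate. For real-valued, geometrically ergodic chains whose pair densities have Besov smoothness $s$, they proved a bound of order $n^{-[s]/(2[s]+2)}\log n$, where $[s]$ is the largest integer below $s$. Both papers estimate the joint density of the two separated blocks, and so work in twice the dimension of the state.

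Other work treats different targets or state spaces. Khaleghi and Lugosi [10] and Yao [19] give consistent estimators, without rates, for sums of mixing coefficients of ergodic processes. For discrete chains there are finite-sample results on mixing times and their averaged versions [7, 8, 18], and Karagulyan, Kasprzak and Alquier [9] study the pseudo-spectral gap of continuous chains. As far as we know, the minimax rate for $\beta(a)$ on a continuous state space has not been found at any lag.

We find it for smooth Markov processes of any order. The near-parametric rate of [14] turns out to be unattainable, but the rate for estimating the joint density can be improved by a power of $n$. For a real-valued first-order chain, the exponent is $s/(2s+2)$ at lag one and $s/(2s+1)$ at all later lags. The reason is that the observations inside the gap are integrated out, and this removes one variable from each transition that matters. A related gain is known for two-step densities in linear autoregressions [17]. Here no additive structure is needed.

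Section 2 defines the estimator and states the main results. Section 3 gives an intermediate result on estimating an $L^1$ norm, and Section 4 contains the main proofs. Section 5 examines two examples, one of which shows that no uniform rate exists without an assumption on memory. Section 6 discusses what remains open.

## 2 Estimator and minimax results

We observe $X_{1:n}=(X_1,\dots,X_n)$ from a stationary process and write $L=\log n$. Constants $c,C>0$ may change from line to line. They depend on the parameters of the class under study, but never on $n$, the lag or the process.

### 2.1 Definitions

The coefficient $\beta(a)$ is the total variation distance between the law of $(X_{-\infty:0},X_{a:\infty})$ and the product of its marginals. The coefficient $\alpha(a)$ is the supremum of $|\mathbb P(A\cap A')-\mathbb P(A)\mathbb P(A')|$ over $A\in\sigma(X_{-\infty:0})$ and $A'\in\sigma(X_{a:\infty})$.

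Suppose the process is Markov of order $d\ge1$. We call $W_t=X_{t-d:t}$ a *window*. For $w=(w_0,\dots,w_d)$, let $p(w)$ be the transition density of $w_d$ given $w_{0:d-1}$. Let $\mu$ be the density of $d$ consecutive observations, so that a window has density $g(w)=\mu(w_{0:d-1})p(w)$. Let $p^{(a)}(x,y)$ be the conditional density of $X_{a:a+d-1}$ given $X_{1-d:0}=x$. By the Markov property,
$$\beta(a)=\tfrac12\int|F_a|,\qquad F_a(x,y)=\mu(x)\{p^{(a)}(x,y)-\mu(y)\}.\tag{1}$$

The Hölder norm $\|f\|_s$ is the maximum of the sup norms of all derivatives of order at most $[s]$ and the $(s-[s])$-Hölder constants of those of order $[s]$. Fix $0<b<1<B$ and put $I=[0,1]^q$.

**Definition 1.** The class $\mathcal M(s)$ consists of the stationary Markov processes of order $d$ on $I$ with $p\ge b$ and $\|p\|_s\le B$. The class $\mathcal U(s)$ consists of the stationary first-order chains on $\mathbb R^q$ with
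$$\|p\|_s\le B,\qquad \mathbb P(|X_0|_\infty>t)\le Be^{-t/B},\qquad \beta(a)\le Be^{-a/B}\quad\text{for all }t,a.$$

In $\mathcal M(s)$, the identity $\mu(y)=\int\mu(x)p^{(1)}(x,y)\,dx$ gives $b^d\le\mu\le B^d$ and $\|g\|_s\le C$.

Fix a range $0<s_0\le s_1$ of smoothness values. Let $\Pi_j$ be the $L^2$ projection onto functions that are polynomials of degree at most $\lceil s_1\rceil$ on each dyadic cube of side $2^{-j}$. In dimension $e$, its kernel $\Pi_j(x,x')$ is bounded by $C2^{je}$ and vanishes unless $x$ and $x'$ share a cube. By Taylor's theorem, applying $\Pi_j$ to any subset of the variables of $g$ changes $g$ by at most $C2^{-js}$ in sup norm, for $s\le s_1$.

### 2.2 Constructing the estimator

We write $F_a$ as a functional of the window density, linearize it around a rough estimate, and estimate the $L^1$ norm of the result.

Let $\mathcal K$ be the convex set of measurable $\gamma:I^{d+1}\to[b^{d+1},B^{d+1}]$. For $\gamma\in\mathcal K$ put $\mu_\gamma(x)=\int\gamma(x,u)\,du$ and $p_\gamma(w)=\gamma(w)/\mu_\gamma(w_{0:d-1})$. Then $p_\gamma$ is a transition density, and $p_\gamma^{(1)}\ge\kappa:=(b/B)^{d(d+1)}$.

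Consider a path $v_{1-d},\dots,v_{a+d-1}$. Put $\ell=\lfloor(a-1)/d\rfloor$, $x_i=v_{(i-1)d+1:id}$, $x=x_0$ and $y=v_{a:a+d-1}$. Define
$$\Phi_\gamma(x,y)=\int\prod_{i=1}^{\ell}\{p^{(1)}_\gamma(x_{i-1},x_i)-\kappa\}\prod_{t=\ell d+1}^{a+d-1}p_\gamma(v_{t-d:t})\;dv_{1:a-1},$$
$$F[\gamma](x,y)=\mu_\gamma(x)\Big\{\Phi_\gamma(x,y)-\int\mu_\gamma(x')\Phi_\gamma(x',y)\,dx'\Big\}.\tag{2}$$
Lemma 6 will show that $F[g]=F_a$. Subtracting $\kappa$ makes the geometric decay in $a$ explicit, and the lemma supplies a decay constant $\bar\rho<1$. It also shows that the derivative of $F$ at $\gamma$, evaluated at $z=(x,y)$, has the form
$$\Lambda_z(\Delta)=\sum_i\int\Delta(z_i,u)H_i(z,u)\,du.\tag{3}$$
In the $i$th term, the window coordinates in a set $V_i\subset\{0,\dots,d\}$ are set equal to a subvector $z_i$ of $z$, and the others, $u$, are integrated out. The weights $H_i$ depend only on $\gamma$.

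Let
$$D=D_a=\begin{cases}(d+1)q,&a=1,\\ dq,&a\ge2.\end{cases}$$
For a resolution level $k$, put $\tau_k=(2^{kD}L/n)^{1/2}$ and $J=\lceil s_0^{-1}\log_2L\rceil$. Cut the sample into $O(L)$ blocks of length $m\asymp n/L$, separated by gaps of length $m$. A bar will denote an average over the windows of one block.

1. Estimate each coefficient of $\Pi_{k'}g$, where $k'=\lceil k/2\rceil+J$, by the median of its empirical values in $\lceil2L\rceil$ blocks. Use an orthonormal basis adapted to the cubes. Truncate the resulting function to obtain $\hat g\in\mathcal K$.
2. With $\Lambda$ and $H_i$ computed at $\hat g$, set $Y_j(z,w)=\sum_i\Pi_{k+j}(z_i,w_{V_i})H_i(z,w_{V_i^c})$. Any fresh block then yields a copy of any one of the random fields
$$T_0(z)=\bar\rho^{-a}\{F[\hat g](z)-\Lambda_z(\hat g)+\bar Y_0(z)\},\qquad T_j(z)=\bar\rho^{-a}\{\bar Y_j(z)-\bar Y_{j-1}(z)\},\quad 1\le j\le J.$$
3. Apply the statistic of Proposition 5 to these fields, using at most $3L$ blocks, and multiply it by $\bar\rho^a/2$.

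Let $\hat\beta_k(a)$ be the median of a fixed number of repetitions of these steps on disjoint blocks. Section 2.4 specifies this number and chooses $k$.

### 2.3 Assumptions and main results

Define
$$r_n(s,D)=\frac1{\log n}\Big(\frac{\log n}n\Big)^{s/(2s+D)}.$$

**Theorem 2.** *There are estimators $\hat\beta(a)$, not depending on $s$, and constants $C<\infty$, $\bar\rho<1$ such that for all $s\in[s_0,s_1]$, $a\ge1$ and $n\ge2$,*
$$\sup_{\mathcal M(s)}\mathbb E|\hat\beta(a)-\beta(a)|\le C\bar\rho^{\,a}\,r_n(s,D_a).$$
*Conversely, for each $s>0$ there are $c,\lambda>0$ and $n_0$ such that for all $a\ge1$ and $n\ge n_0$,*
$$\inf_{\tilde\beta}\sup_{\mathcal M(s)}\mathbb E|\tilde\beta-\beta(a)|\ge c\lambda^a\,r_n(s,D_a),$$
*where the infimum is over all estimators.*

The bounds are summable in $a$. Hence the minimax rate for the whole sequence $\{\beta(a)\}_{a\ge2}$ under $\ell_1$ loss is also $r_n(s,dq)$.

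The exponents do not depend on compactness or positivity.

**Theorem 3.** *For each $s>0$ there are estimators such that, uniformly over $\mathcal U(s)$,*
$$\mathbb E|\hat\beta(1)-\beta(1)|\le CL^Cn^{-s/(2s+2q)},$$
$$\mathbb E\sup_{a\ge2}|\hat\beta(a)-\beta(a)|+\mathbb E\sup_{a\ge1}|\hat\alpha(a)-\alpha(a)|\le CL^Cn^{-s/(2s+q)}.$$
*If $B$ is large enough, these powers of $n$ cannot be improved for either coefficient at any fixed lag.*

The last result concerns the constant $\rho$ in statements of the form $\beta(a)\approx\rho^a$.

**Theorem 4.** *Let $d=1$. In $\mathcal M(s)$ the limit $\rho=\lim_a\beta(a)^{1/a}$ exists, and*
$$\inf_{\tilde\rho}\sup_{\mathcal M(s)}\mathbb E|\tilde\rho-\rho|\asymp(\log n)^{-1/2-s/q}.$$

**Remarks on earlier rates.** By Theorem 2, the rate stated in [14, Theorem 4] cannot hold uniformly over any $\mathcal M(s)$, for any estimator. The joint density estimated in [14] and [5] has dimension $2dq$, and the transition density [11] has dimension $(d+1)q$. Beyond lag one, $D_a$ is smaller than both. In the setting $d=q=1$ of [5], Theorem 3 raises the exponent from $[s]/(2[s]+2)$ to $s/(2s+1)$. Our smoothness assumption is stronger than the $L^1$-type assumption made there.

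### 2.4 Choosing the resolution

Let $k(s)$ be the least integer with $2^{k(2s+D)}\ge n/L$. Then $\tau_{k(s)}/L\asymp r_n(s,D)$, and $2^{-ks}\le\tau_k$ for $k\ge k(s)$. The candidate levels are $k(s_1)\le k\le k(s_0)$.

Fix $\eta>0$ smaller than $s_0/(2s_0+D)$ and $D/(2s_1+D)$, for both values of $D$. For large $n$, every candidate satisfies
$$n^{-1/2}\le\tau_k\le n^{-\eta},\qquad 2^{-kD}\le n^{-\eta}.\tag{4}$$
We use $\lceil20/\eta\rceil$ repetitions in the definition of $\hat\beta_k(a)$.

We select the level by Lepski's method [12], as in [6]. Put $\epsilon_k=C_*\bar\rho^a\tau_k/L$, with $C_*$ from Lemma 7. Let $\hat k$ be the least candidate $k$ such that $|\hat\beta_k(a)-\hat\beta_l(a)|\le2\epsilon_l$ for all candidates $l\ge k$. The estimator $\hat\beta(a)$ is $\hat\beta_{\hat k}(a)$ truncated to $[0,C\bar\rho^a]$, an interval which contains $\beta(a)$ by Lemma 6. For the finitely many $n$ at which the construction is undefined, set $\hat\beta(a)=0$.

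## 3 Estimating an $L^1$ norm

Lepski, Nemirovski and Spokoiny [13] estimated the $L^1$ norm of a signal in white noise by approximating $|t|$ with a trigonometric polynomial. Cai and Low [4] and Han, Jiao and Mukherjee [6] use a pilot estimate to confine such an approximation to the region where the signal is small. We borrow both ideas. Their results require Gaussian noise and do not give the logarithmic factor we need over Hölder balls. We therefore prove a version that uses only second moments and treats each scale separately.

We will use the following standard fact. If each of $N$ independent estimates misses an interval with probability at most $\pi_0$, then their median misses it with probability at most $(4\pi_0)^{N/2}$.

**Proposition 5.** *Fix $A,D,s_0>0$ and $\eta\in(0,1/2)$. Let $n^{-1/2}\le\tau\le n^{-\eta}$ and $J=\lceil s_0^{-1}\log_2L\rceil$. Let $f=t_0+\dots+t_J$ be an unknown function on a unit cube, with $|t_0|\le A$ and $|t_j|\le A\tau2^{-js_0}$ for $j\ge1$. Let $T_0,\dots,T_J$ be random fields with*
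$$\mathbb ET_j(z)=t_j(z),\qquad \operatorname{Var}T_j(z)\le A^2\tau^22^{jD},\qquad \iint|\operatorname{Cov}(T_j(z),T_j(z'))|\,dz\,dz'\le A^2\tau^2n^{-\eta}.$$
*There is a statistic $\widehat N$, based on at most $3L$ independent copies of these fields in total, such that for $n\ge n_0$,*
$$\mathbb P\big(|\widehat N-\|f\|_1|>C\tau/L\big)\le n^{-\eta/5}.$$
*The constants $C$ and $n_0$ depend only on $A,D,s_0,\eta$.*

*Proof.* **The pilot.** Let $\tilde T(z)$ be the median of $\lceil L\rceil$ copies of $T_0(z)$, and let $Z_0=\{z:|\tilde T(z)-t_0(z)|\le8A\tau\}$. By Chebyshev's inequality and the median bound, the expected volume of $Z_0^c$ is at most $1/n$.

Put $R=2A\tau\{8+(2^{s_0}-1)^{-1}\}$ and $S=\{z:|\tilde T(z)|\le R/2\}$. On $Z_0$ we have $|\tilde T-f|\le R/2$. So $f$ and $\tilde T$ have the same sign on $Z_0\setminus S$, while on $Z_0\cap S$,
$$|f|\le R,\qquad|t_j|\le R2^{-js_0},\qquad \mathbb ET_j^2\le v_j^2:=4R^22^{jD}\qquad(0\le j\le J).\tag{5}$$
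We now condition on the pilot.

**The statistic.** For $|t|\le R$,
$$|t|=\frac R2-\frac{4R}{\pi^2}\sum_{k\text{ odd}}\frac{\cos(k\pi t/R)}{k^2}.$$
Let $M=\lfloor\varepsilon L\rfloor$, with $\varepsilon$ small. Truncating the series at $k\le M$ costs at most $R/M$. Put
$$N_j=\lceil e^2\pi M2^{-js_0}+2\log L\rceil,$$
so that $\sum_jN_j\le L$ for small $\varepsilon$ and large $n$. Take fresh copies $T_{j,1},\dots,T_{j,N_j}$ of each $T_j$, and define
$$E_j(\omega,z)=\sum_{l=0}^{N_j}\frac{(\mathrm i\omega)^l}{l!}\prod_{r=1}^lT_{j,r}(z),\qquad U(z)=\frac R2-\frac{4R}{\pi^2}\sum_{k\le M,\ k\text{ odd}}\frac1{k^2}\operatorname{Re}\prod_{j=0}^JE_j(k\pi/R,z).$$
With $[U]$ denoting $U$ truncated to $[-1,1]$, set
$$\widehat N=\int_S[U]+\int_{S^c}\operatorname{sign}(\tilde T)\sum_jT_{j,1}.$$

**Bias.** Let $z\in Z_0\cap S$ and $|\omega|\le\pi M/R$. The mean of $E_j(\omega,z)$ is the Taylor polynomial of degree $N_j$ for $e^{\mathrm i\omega t_j(z)}$. By (5), its error is at most
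$$\Big(\frac{e\pi M2^{-js_0}}{N_j+1}\Big)^{N_j+1}\le e^{-N_j}\le L^{-2}.$$
By independence, the mean of $\prod_jE_j$ is within $(1+L^{-2})^{J+1}-1\le1/L$ of $e^{\mathrm i\omega f(z)}$. Hence
$$\big|\mathbb EU(z)-|f(z)|\big|\le R/M+R/L\le C\tau/L.$$

**Variance.** Define
$$\Gamma=\prod_j\sum_{l\le N_j}\frac{(\pi Mv_j/R)^l}{l!}\le\prod_j2^{j(s_0+D/2)N_j}\exp(2\pi M2^{-js_0}).$$
Since $\sum_j(j+1)2^{-js_0}<\infty$, we have $\log\Gamma\le C\{M+(\log L)^3\}$. Choose $\varepsilon$ so that $\Gamma\le n^{\eta/4}$ for large $n$.

Expand $\prod_jE_j$ into monomials $\mathcal T=\prod_j\prod_{r\le l_j}T_{j,r}$, and write $v=\prod_jv_j^{l_j}$. On $Z_0\cap S$ we have $\mathbb E\mathcal T(z)^2\le v^2$. The covariance of $\mathcal T(z)$ and $\mathcal T(z')$ is the difference between a product of terms $\mathbb ET_j(z)T_j(z')$ and the corresponding product of terms $t_j(z)t_j(z')$. Each such term is bounded by $v_j^2$. Telescoping gives
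$$|\operatorname{Cov}(\mathcal T(z),\mathcal T(z'))|\le v^2\sum_jl_jv_j^{-2}|\operatorname{Cov}(T_j(z),T_j(z'))|.$$
So $\int_{Z_0\cap S}\mathcal T$ has variance at most $v^2Ln^{-\eta}$. Summing over monomials by Minkowski's inequality,
$$\operatorname{Var}\int_{Z_0\cap S}U\le R^2\Gamma^2Ln^{-\eta},\qquad \mathbb EU(z)^2\le R^2\Gamma^2\quad(z\in Z_0\cap S).$$

**Remaining terms.** Since $|[U]-U|\le U^2$, truncation on $Z_0\cap S$ costs at most $R^2\Gamma^2$ in expectation. The integral over $S^c$ has mean $\int_{S^c}\operatorname{sign}(\tilde T)f$ and standard deviation at most $(J+1)A\tau n^{-\eta/2}$. Both $f$ and $[U]$ are bounded, so $Z_0^c$ contributes at most $C$ times its volume.

Removing the conditioning, $|\widehat N-\|f\|_1|\le C\tau/L+\xi$, where $\xi\ge0$ and
$$\mathbb E\xi\le C\{\tau\Gamma L^{1/2}n^{-\eta/2}+\tau^2\Gamma^2+n^{-1}\}\le C\tau L^{1/2}n^{-\eta/4}.$$
Markov's inequality finishes the proof. ∎

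## 4 Proofs of results in Section 2.3

We use the blocking lemma of Yu [20, Lemma 4.1]: the joint law of $N$ blocks of a stationary process, separated by gaps of at least $m$, is within $N\beta(m)$ in total variation of the product of their marginals.

### 4.1 The upper bound in Theorem 2

The first lemma is where the dimension drops.

**Lemma 6.** *There is $\bar\rho<1$ such that the following hold for all $a\ge1$ and $\gamma,\gamma'\in\mathcal K$.*

1. *$F[g]=F_a$ for every process in $\mathcal M(s)$, and $|F[\gamma]|\le C\bar\rho^a$.*
2. *The derivative of $F$ at $\gamma$ has the form (3), with $q|V_i|\le D_a$ for all $i$ and $\sum_i\sup|H_i|\le C\bar\rho^a$.*
3. *$|F[\gamma'](z)-F[\gamma](z)-\Lambda_z(\gamma'-\gamma)|\le C\bar\rho^a\|\gamma'-\gamma\|_\infty^2$ for all $z$.*

*Proof.* By telescoping, $p^{(a)}-\Phi_g$ is a sum over $i\le\ell$ of path integrals. In the $i$th of these, the first $i-1$ factors are $p^{(1)}-\kappa$, the next is the constant $\kappa$, and the rest are unchanged. Integrating out $x_{i-1},\dots,x_1$ gives $(1-\kappa)^{i-1}$, so no term depends on $x$. Functions of $y$ alone cancel in (2), and $\int\mu(x')p^{(a)}(x',y)\,dx'=\mu(y)$. Thus $F[g]=F_a$.

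Now differentiate along the segment from $\gamma$ to $\gamma'$, with $\Delta=\gamma'-\gamma$. We have
$$\dot\mu(x)=\int\Delta(x,u)\,du,\qquad \dot p(w)=\frac{\Delta(w)-p_\gamma(w)\dot\mu(w_{0:d-1})}{\mu_\gamma(w_{0:d-1})}.$$
Both are $O(\|\Delta\|_\infty)$, while $\ddot\mu=0$ and $\ddot p=O(\|\Delta\|_\infty^2)$. The product rule applied to (2) gives $O(a)$ terms of first order and $O(a^2)$ of second order.

Each first-order term contains one value of $\Delta$. Its argument is either a window $v_{t-d:t}$ with $1\le t\le a+d-1$, or $d$ consecutive path variables followed by a new integration variable. Carrying out all integrals over variables not in this argument gives the form (3). If $a\ge2$, every such window contains one of $v_1,\dots,v_{a-1}$, which are integrated out. In that case $|V_i|\le d$, and so $q|V_i|\le D_a$ for every $a$.

It remains to bound the integrals. In $F[\gamma]$, in each $H_i$ and in each second-order term, at most two of the factors $p_\gamma^{(1)}-\kappa$ are differentiated. Also, at most two of the blocks $x_1,\dots,x_\ell$ contain a variable that is held fixed. Bound by their suprema:

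- the differentiated factors;
- the factors whose second argument contains a fixed variable;
- the factors $\mu_\gamma$, and the at most $2d-1$ final transition densities.

Then integrate over $x_\ell,\dots,x_1$, in that order. Each remaining factor is nonnegative and integrates to $1-\kappa$ in its second argument. So $F[\gamma]$ and each $H_i$ are $O((1-\kappa)^\ell)$, and each second-order term is $O((1-\kappa)^\ell\|\Delta\|_\infty^2)$. Any $\bar\rho\in((1-\kappa)^{1/d},1)$ now works. ∎

In particular, $|F_a(x,y)|\le C\bar\rho^a\mu(x)\mu(y)$. By the Markov property, any bounded functions $U,U'$ of a window satisfy $|\operatorname{Cov}(U(W_0),U'(W_t))|\le C\bar\rho^{t-d}\,\mathbb E|U|\,\mathbb E|U'|$ for $t>d$. Therefore
$$|\operatorname{Cov}(\bar U,\bar U')|\le\frac Cm\Big\{\sum_{|t|\le d}\mathbb E|U(W_0)U'(W_t)|+\mathbb E|U|\,\mathbb E|U'|\Big\}.\tag{6}$$
By the blocking lemma, we may treat the blocks as independent, at a cost of at most $1/n$ in probability for large $n$.

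**Lemma 7.** *There is $C_*$ such that, with independent blocks, for every $s\in[s_0,s_1]$, every process in $\mathcal M(s)$ and every $k(s)\le k\le k(s_0)$,*
$$\mathbb P\big(|\hat\beta_k(a)-\beta(a)|>C_*\bar\rho^a\tau_k/L\big)\le Cn^{-2}.$$

*Proof.* Write $\tau=\tau_k$, and consider one repetition. Since $(d+1)q\le2D$, we have
$$2^{k'(d+1)q}\le CL^C2^{kD},$$
so by (4) there are at most $n$ coefficients in step 1. By (6), each has variance at most $C/m$ within a block. By the median bound, all are estimated to within $Cm^{-1/2}$ with probability at least $1-1/n$. On that event,
$$\|\hat g-g\|_\infty^2\le C\{2^{-2k's}+2^{k'(d+1)q}/m\}\le C\{\tau L^{-2}+\tau^2L^C\}\le C\tau/L.\tag{7}$$
Condition on such a $\hat g$. Applying a first-order correction to a pilot in this way is a standard device for smooth functionals [2].

The mean of $Y_j(z,W_0)$ is $\Lambda_z(g)$ with $g$ replaced, in the $i$th term, by its projection $\Pi_{k+j}$ in the variables $V_i$. By Lemma 6, it differs from $\Lambda_z(g)$ by at most $C\bar\rho^a2^{-(k+j)s}\le C\bar\rho^a\tau2^{-js_0}$. No smoothness of $H_i$ is needed for this.

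Thus $t_j=\mathbb ET_j$ satisfies $|t_0|\le C$ and $|t_j|\le C\tau2^{-js_0}$ for $j\ge1$. By (7) and part 3 of Lemma 6, the sum $f=\sum_jt_j$ satisfies
$$\|f-\bar\rho^{-a}F_a\|_\infty\le C\tau/L.$$

Because $q|V_i|\le D$ and $g$ is bounded, the bounds on the projection kernel give
$$\mathbb EY_j(z,W_0)^2\le C\bar\rho^{2a}2^{(k+j)D},\qquad\sup_w\int|Y_j(z,w)|\,dz\le C\bar\rho^a.$$
Substituting in (6) and using (4),
$$\operatorname{Var}T_j(z)\le C2^{(k+j)D}/m\le C\tau^22^{jD},\qquad\iint|\operatorname{Cov}(T_j(z),T_j(z'))|\le C/m\le C\tau^2n^{-\eta}.$$
Proposition 5 therefore applies, with $A$ independent of $a$, $k$ and $s$. By (1), one repetition has error at most $C_*\bar\rho^a\tau/L$, except with probability $2n^{-\eta/5}$. The median bound completes the proof. ∎

*Proof of the upper bound.* There are $O(L)$ candidate levels. So, with probability at least $1-C/n$, we have $|\hat\beta_k(a)-\beta(a)|\le\epsilon_k$ for all candidates $k\ge k(s)$. Since $\epsilon_k$ increases with $k$, this forces $\hat k\le k(s)$, and then
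$$|\hat\beta(a)-\beta(a)|\le3\epsilon_{k(s)}\le C\bar\rho^ar_n(s,D_a).$$
On the remaining event, the error is at most $C\bar\rho^a$. ∎

### 4.2 The lower bound in Theorem 2

We build families of processes for which $\beta(a)$ can be computed exactly, and then place moment-matching priors on them, following [13, 4].

Split $I$ into halves $I_0$ and $I_1$ along its first coordinate. Fix a nonzero smooth $\varphi$ supported in the interior of $I$, with $|\varphi|\le1$ and $\int\varphi=0$. Let $h=2^{-k(s)}$. For a dyadic cube $Q$ of side $h$ in $I^{D/q}$, let $\varphi_Q$ be the tensor product of $D/q$ copies of $\varphi$, rescaled to $Q$. Put
$$u_\theta=\varepsilon\sum_Q\theta_Q\varphi_Q,\qquad\varepsilon=c_0h^s,\qquad|\theta_Q|\le4.$$
The sum is over $Q\subset I_1\times I_0^d$ if $a=1$, and over $Q\subset I_0^d$ if $a\ge2$. In both cases there are $N\asymp h^{-D}$ cubes. The function $u_\theta$ integrates to zero in each of its $I$-valued arguments, and
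$$\|u_\theta\|_s\le Cc_0,\qquad\|u_\theta\|_1=c_1\varepsilon N^{-1}\sum_Q|\theta_Q|,$$
where $c_1>0$ is a constant.

**Lag one.** Take $p_\theta=1+u_\theta$, for which $\mu=1$. If $0<t'-t\le d$, then $u_\theta(v_{t-d:t})u_\theta(v_{t'-d:t'})=0$, since $v_{t'-d}$ would have to lie in both halves. So $F_1=\sum_{t=1}^du_\theta(v_{t-d:t})$, the summands have disjoint supports, and
$$\beta(1)=\tfrac d2\|u_\theta\|_1.\tag{8}$$

**Later lags.** Fix a small nonzero smooth $\chi$ supported in the interior of $I_1$, with $\int\chi=0$. Let $\lambda=\int\chi^2$. Put $p_*(v,v')=1+\chi(v)\chi(v')$ and
$$p_\theta(w)=p_*(w_{d-1},w_d)+u_\theta(w_{0:d-1})\chi(w_d).$$
In this paragraph, $x(i)$ denotes the $i$th entry of a block $x\in I^d$. The density $\mu(x)=\prod_{i<d}p_*(x(i),x(i+1))$ is stationary for every $\theta$. Indeed, it is stationary for $p_*$, it equals one on the support of $u_\theta$, and $\int u_\theta\,dw_0=0$.

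Expand the product $\prod_{t=1}^{a+d-1}p_\theta(v_{t-d:t})$, which integrates to $p^{(a)}$. Consider a term containing the factor $u_\theta(v_{t-d:t-1})\chi(v_t)$ for some $t\ge2$. The argument of $u_\theta$ includes a variable $v_i$ with $1\le i\le a-1$. Any other factor of this type which involves $v_i$ has a time index within $d$ of $t$. The product of two such factors is zero, again because the halves are disjoint. The factors $p_*$ involving $v_i$ equal one for $v_i\in I_0$. So the term either is zero or integrates to zero over $v_i$.

Only the unperturbed term and the term perturbed at $t=1$ survive. The $a$-step density of $p_*$ is $1+\lambda^{a-1}\chi\otimes\chi$, so
$$F_a(x,y)=\lambda^{a-1}\mu(x)\{\chi(x(d))+u_\theta(x)\}\,\chi(y(1))\,\mu(y).\tag{9}$$
The two functions in braces have disjoint supports, and single observations are uniform. Hence
$$\beta(a)=\tfrac12\lambda^{a-1}\|\chi\|_1\big(\|\chi\|_1+\|u_\theta\|_1\big).\tag{10}$$

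For small $c_0$ and $\chi$, both families lie in $\mathcal M(s)$ and satisfy $1/2\le p_\theta\le2$.

**The priors.** For each even $K$ there are probability measures $\nu_0,\nu_1$ on $[-1,1]$ whose first $K$ moments agree and for which $\int|t|\,d(\nu_1-\nu_0)\ge c/K$. This is [4, Lemma 1] combined with Bernstein's bound on polynomial approximation of $|t|$. We draw the $\theta_Q$ independently from $\nu_0$ or from $\nu_1$, and show that the two laws of the data are close when $K\asymp L$ is large enough.

Fix one cube $Q$, and fix the other parameters in $[-1,1]$. Let $\mathbb P_\vartheta$ be the law when $\theta_Q=\vartheta$. Since $\mu$ does not depend on $\vartheta$, the likelihood ratio of $X_{1:n}$ with respect to $\mathbb P_0$ is $\mathcal L(\vartheta)$, where
$$\mathcal L(\zeta)=\prod_{t=d+1}^n\{1+\zeta\xi(W_t)\}=\sum_le_l\zeta^l.$$
Here $|\xi|\le2\varepsilon$, and $\xi$ vanishes outside a set $\tilde Q$ of volume $h^D$.

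Let $\zeta$ be complex with $|\zeta|=2$, and put $\vartheta=2\operatorname{Re}\zeta\in[-4,4]$. Since $1+\vartheta\xi\ge1/4$,
$$|1+\zeta\xi|^2=1+\vartheta\xi+4\xi^2\le(1+\vartheta\xi)(1+64\varepsilon^2\mathbf 1_{\tilde Q}).$$
It follows that
$$\mathbb E_0|\mathcal L(\zeta)|^2\le\mathbb E_\vartheta\prod_t\{1+64\varepsilon^2\mathbf 1_{\tilde Q}(W_t)\}.$$
Split the times into residue classes modulo $d+1$, and apply Hölder's inequality. Within a class the windows are disjoint, and each falls in $\tilde Q$ with conditional probability at most $2^{d+1}h^D$ given the earlier ones. So the right side is at most $\exp(Cn\varepsilon^2h^D)\le n^{2C_1}$ for some constant $C_1$.

Averaging over the circle $|\zeta|=2$ gives $\mathbb E_0e_l^2\le4^{-l}n^{2C_1}$. The first $K$ moments cancel, so the mixtures of $\mathbb P_\vartheta$ over $\nu_0$ and $\nu_1$ are within
$$\sum_{l>K}\mathbb E_0|e_l|\le2^{-K}n^{C_1}$$
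in total variation. Choose $K\asymp L$ so that this is at most $n^{-2}$. Changing the prior one cube at a time, the two full mixtures are within $N/n^2\to0$ of each other.

Under either prior, $N^{-1}\sum_Q|\theta_Q|$ has standard deviation at most $N^{-1/2}=o(1/K)$, and its two means differ by at least $c/K$. By (8) and (10), the values of $\beta(a)$ under the two priors therefore concentrate on sets separated by at least $c\lambda^a\varepsilon/K$. An estimator whose risk is a small enough fraction of this separation would distinguish the two mixtures. Since $\varepsilon/K\asymp r_n(s,D_a)$, the lower bound follows. ∎

### 4.3 Proof of Theorem 3

Here $\lesssim$ hides factors $CL^C$, and $\|\cdot\|_\mu$ is the $L^2(\mu)$ norm. Let $\delta=n^{-s/(2s+q)}$ and $\mathcal B=[-BL,BL]^q$, so that $\mu(\mathcal B^c)\le B/n$ and $\operatorname{vol}\mathcal B\lesssim1$. For $a>BL$, both coefficients are at most $B/n$, and we estimate them by zero.

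Keep pairs of consecutive observations spaced $\lceil3BL\rceil+1$ apart. By the blocking lemma, we may treat them as $m\asymp n/L$ independent pairs $(X_i',X_i'')$. Let $\Pi$ be the projection onto piecewise polynomials of degree $\lceil s\rceil$ on a grid of side $h\asymp\delta^{1/s}$ in $\mathcal B$. Its range has dimension $\lesssim h^{-q}\asymp n\delta^2$.

Since $\|\mu\|_s\le B$, the usual projection estimator yields a probability density $\hat\mu$ with $\mathbb E\|\hat\mu-\mu\|_1\lesssim\delta$. In the same way, $g$ can be estimated in $L^1$ with error $\lesssim n^{-s/(2s+2q)}$. Plugging both into (1) handles $\beta(1)$.

**Estimating the transition operator.** Let $\mathcal P$ be the set of all transition densities $p'$ with $\|p'\|_s\le B$, and write $P'\psi(x)=\int p'(x,y)\psi(y)\,dy$. We construct $\hat p\in\mathcal P$ such that, with probability at least $1-1/n$,
$$\sup_{|\psi|\le1}\|(P-\hat P)\psi\|_\mu\lesssim\delta.\tag{11}$$

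First let $\psi$ be supported in $\mathcal B$. Then $|\Pi\psi|\le C$. Also $|P'\psi-P'\Pi\psi|\lesssim\delta$ for all $p'\in\mathcal P$, because $\Pi$ is self-adjoint and approximates $p'(x,\cdot)$ to within $Ch^s$. Discretizing coefficients, it suffices to treat a finite set $\Psi$ of functions supported in $\mathcal B$ and bounded by $C$, with $\log|\Psi|\lesssim n\delta^2$.

For $\psi\in\Psi$ we have $|P'\psi|\le C$ and $\|P'\psi\|_s\lesssim1$. So there is a finite set $\mathcal F$ of functions bounded by $C$, with $\log|\mathcal F|\lesssim n\delta^2$, which contains a function $f_{p',\psi}$ with $|f_{p',\psi}-P'\psi|\lesssim\delta$ on $\mathcal B$ for every $p'$ and $\psi$. It follows that $\|f_{p',\psi}-P'\psi\|_\mu\lesssim\delta$.

Let $\ell_\psi(f)=m^{-1}\sum_i\{\psi(X_i'')-f(X_i')\}^2$. The summands of $\ell_\psi(f)-\ell_\psi(P\psi)$ are bounded, with mean $\|f-P\psi\|_\mu^2$ and variance at most $C\|f-P\psi\|_\mu^2$. By Bernstein's inequality and a union bound, with probability at least $1-1/n$,
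$$\big|\ell_\psi(f)-\ell_\psi(P\psi)-\|f-P\psi\|_\mu^2\big|\le\tfrac12\|f-P\psi\|_\mu^2+CL^C\delta^2\qquad(\psi\in\Psi,\ f\in\mathcal F).\tag{12}$$

Let $\hat p$ minimize
$$\max_{\psi\in\Psi}\Big\{\ell_\psi(f_{p',\psi})-\min_{f\in\mathcal F}\ell_\psi(f)\Big\}$$
over $p'\in\mathcal P$. This is a finite minimization, since only the functions $f_{p',\psi}$ enter. By (12), the criterion is $\lesssim\delta^2$ at $p$, and hence at $\hat p$. A second use of (12) gives $\|f_{\hat p,\psi}-P\psi\|_\mu\lesssim\delta$ for all $\psi\in\Psi$.

This proves (11) for $\psi$ supported in $\mathcal B$. The general case follows from $\|P\mathbf 1_{\mathcal B^c}\|_\mu^2\le B/n$ and $\hat P\mathbf 1_{\mathcal B^c}=P\mathbf 1_{\mathcal B^c}+(P-\hat P)\mathbf 1_{\mathcal B}$.

**Taking powers.** Put $G=P-\hat P$, so that
$$P^a-\hat P^a=\sum_{i=0}^{a-1}P^iG\hat P^{a-1-i}.$$
As $P$ is a contraction on $L^1(\mu)$, (11) gives $\|(P^a-\hat P^a)\mathbf 1_A\|_{L^1(\mu)}\lesssim a\delta$ for all sets $A$. Plugging $\hat\mu$ and $\hat P^a$ into $\alpha(a)=\sup_{A,A'}|\int_A\{P^a\mathbf 1_{A'}-\mu(A')\}\,d\mu|$ now gives the bound for $\alpha$.

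For $a\ge2$, we bound the kernel of each term in $L^1(\mu(x)\,dx\,dy)$, first over $y\in\mathcal B$. If $i\le a-2$, apply (11) to the function $\hat p^{(a-1-i)}(\cdot,y)$, which is bounded by $B$, and integrate over $y$. The result is $\lesssim\delta$.

For $i=a-1$, the norm equals
$$\iint\mu(x)p^{(a-1)}(x,u)\,(G\psi_x)(u)\,du\,dx$$
for suitable functions $|\psi_x|\le1$. The region $u\notin\mathcal B$ contributes at most $2B/n$. By the Cauchy–Schwarz inequality, first in $u$ and then in $x$, the rest is at most
$$\sup_x\|G\psi_x\|_\mu\Big(\int_{\mathcal B}\int\frac{\mu(x)p^{(a-1)}(x,u)^2}{\mu(u)}\,dx\,du\Big)^{1/2}\le\sup_x\|G\psi_x\|_\mu\,(B\operatorname{vol}\mathcal B)^{1/2}\lesssim\delta.$$
Here we used $p^{(a-1)}\le B$ and $\int\mu(x)p^{(a-1)}(x,u)\,dx=\mu(u)$, with the convention $0/0=0$.

Both $p^{(a)}(x,\cdot)$ and $\hat p^{(a)}(x,\cdot)$ are probability densities. So the error over $y\notin\mathcal B$ is at most $2B/n$ plus the error over $\mathcal B$. Thus $\iint\mu|p^{(a)}-\hat p^{(a)}|\lesssim a\delta$. Plugging $\hat\mu$ and $\hat p^{(a)}$ into (1) proves the upper bound for $2\le a\le BL$.

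**Lower bounds.** In Section 4.2 with $d=1$, replace Lebesgue measure on $I$ by a reference probability measure whose density is smooth, compactly supported and constant on $I$. Extend the perturbations by zero, and regard $p_\theta$ as a density with respect to this measure. The argument is unchanged apart from constants, and the chains lie in $\mathcal U(s)$ for large $B$.

For the second family, (9) also holds at $a=1$ when $d=1$. It is a product of two mean-zero functions, so $\alpha(a)=\beta(a)/2$. This gives the lower bound for $\alpha$ with $D=q$ at every lag. ∎

### 4.4 Proof of Theorem 4

Put $\nu=1/2+s/q$. Let $K$ be the operator on $L^2(I)$ with kernel $p(x,y)-\int p(x',y)\,dx'$. Then $K^a$ has kernel $p^{(a)}(x,y)-\int p^{(a)}(x',y)\,dx'$. The $L^1$ norm of this kernel is comparable to $\beta(a)$, because $b\le\mu\le B$. As $K$ has a bounded kernel,
$$c\|K^{a+2}\|\le\beta(a)\le C\|K^{a-1}\|.$$
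By Gelfand's formula, $\rho$ exists and equals the spectral radius $r(K)$.

**Upper bound.** Projecting the kernel in $x$ approximates $K$ to within $Cj^{-s/q}$ in Hilbert–Schmidt norm by an operator of rank $j$. So its singular values satisfy $\sigma_j(K)\le Cj^{-\nu}$. We claim that any two operators with this property and with $\|K-K'\|\le\epsilon\le1/2$ satisfy
$$|r(K)-r(K')|\le C\{\log(1/\epsilon)\}^{-\nu}.\tag{13}$$
The argument is in the style of Bandtlow's resolvent bounds [1].

The spectral radius is norm-continuous on compact operators, so by compression we may assume that $K$ and $K'$ are matrices. Write the Schur form of $K$ as a diagonal part $K_1$ plus a strictly triangular part $K_2$. Weyl's product inequality gives $\sigma_j(K_1)\le Cj^{-\nu}$, and hence $\sigma_j(K_2)\le Cj^{-\nu}$.

Suppose $K'$ has an eigenvalue $z$ with $|z|=r(K)+t$, where $0<t\le C$. Then $A=(z-K_1)^{-1}K_2$ is strictly triangular, with $\sigma_j(A)\le Cj^{-\nu}/t$. Since $\det(1-A^2)=1$ and $2\nu>1$,
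$$\|(1-A^2)^{-1}\|\le\prod_j\{1+\sigma_j(A^2)\}\le\prod_j(1+Ct^{-2}j^{-2\nu})\le\exp(Ct^{-1/\nu}).$$
Now $(z-K)^{-1}=(1-A^2)^{-1}(1+A)(z-K_1)^{-1}$, so
$$1/\epsilon\le\|(z-K)^{-1}\|\le\exp(Ct^{-1/\nu}).$$
This and symmetry prove (13).

By (7), with probability at least $1-2/n$ the pilot at level $k(s)$ satisfies $\|p_{\hat g}-p\|_\infty\le Cn^{-c}$. Choose the transition density closest to $p_{\hat g}$ in a finite $n^{-1}$-net of $\mathcal M(s)$, and report its value of $\rho$. By (13), the risk is $O(L^{-\nu})$.

**Lower bound.** Divide $I$ into $N\asymp L$ equal cubes. Let $\varphi_1,\dots,\varphi_N$ be copies of $\varphi$ rescaled to these cubes and normalized in $L^2$. For a real $N\times N$ matrix $M$ with entries $O(N^{-1/2})$, set
$$p(x,y)=1+\sigma\sum_{l,l'}M_{ll'}\varphi_l(x)\varphi_{l'}(y),\qquad\sigma=c_0N^{-\nu}.$$
For small $c_0$ this chain lies in $\mathcal M(s)$. It has uniform stationary law, and $\rho=\sigma r(M)$.

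Let $m=\lfloor(N-1)/2\rfloor$ and $e_j=N^{-1/2}(e^{2\pi\mathrm ijl/N})_{l\le N}$. The vectors $e_1,\dots,e_m$ and their conjugates are orthonormal. There are signs $\varsigma_j$, the Rudin–Shapiro signs, with $\sup_t|\sum_{j<m}\varsigma_je^{\mathrm ijt}|\le C\sqrt m$ [16]. Therefore, for $0\le\epsilon\le1$,
$$M_\epsilon=2\operatorname{Re}\Big(\sum_{j<m}\varsigma_je_{j+1}e_j^*+\epsilon\,e_1e_m^*\Big)$$
has entries $O(N^{-1/2})$. It acts as a weighted cyclic shift on the span of the $e_j$ and on the conjugate span, and vanishes on their orthogonal complement. So $r(M_\epsilon)=\epsilon^{1/m}$.

Compare $\epsilon=0$ with $\epsilon=1/n$. The values of $\rho$ differ by $\sigma n^{-1/m}\ge cL^{-\nu}$. The transition densities differ by at most $C\sigma/n$, so the laws of $X_{1:n}$ are within $C\sigma\to0$ in total variation. Le Cam's two-point bound completes the proof. ∎

## 5 Examples

### 5.1 Autoregressive processes

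Let $X_t=f(X_{t-1})+\eta_t$ on $\mathbb R^q$, with standard Gaussian noise. Suppose $f$ is a strict contraction with bounded derivatives of orders $1,\dots,\lceil s\rceil$. The transition density then has finite Hölder norm, and the stationary law has Gaussian tails. Running two copies with the same noise for $a-1$ steps, and comparing the laws of the next step, shows that $\beta(a)$ decays geometrically.

The chain therefore lies in $\mathcal U(s)$ for some $B$. This covers the Gaussian AR(1) model used in [14] and [5]. Theorem 3 applies without any use of the autoregressive form.

### 5.2 A process with long memory and short dependence

It was suggested in [14] that the error from replacing the infinite past and future by blocks of length $d$ might be governed by the tail of the sequence $\beta(a)$. A simple two-block factor shows that the tail alone is not enough. Let $\beta^d(a)$ denote the coefficient computed from such blocks.

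**Proposition 8.** *Among stationary binary processes with $\beta(a)=0$ for all $a\ge2$, the supremum of $\beta(1)-\beta^d(1)$ is at least $1/2$ for every $d$. The minimax risk for $\beta(1)$ over these processes is at least $1/4$ for every $n$.*

*Proof.* Let $\xi_t$ be independent Bernoulli$(1/2+\epsilon)$ variables, and let $X_t=\xi_{t-1}+\xi_t$ modulo 2. Then $\beta(a)=0$ for $a\ge2$. If $\epsilon=0$, the $X_t$ are independent and $\beta(1)=0$.

Suppose $\epsilon>0$. The sums $X_1+\dots+X_j=\xi_0+\xi_j$ modulo 2 have a limiting frequency which reveals $\xi_0$. The past reveals $\xi_0$ in the same way. Given $\xi_0$, past and future are independent, so $\beta(1)=1/2-2\epsilon^2$.

As $\epsilon\to0$, every finite-dimensional law converges in total variation to its value at $\epsilon=0$. Hence $\beta^d(1)\to0$, and the two-point bound gives the claim about the risk. ∎

## 6 Discussion

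For smooth Markov processes, the difficulty of learning about mixing depends sharply on what is asked. The first coefficient is as hard to estimate as the transition density, up to logarithms. Every later coefficient is governed by the dimension of the state alone. The asymptotic decay rate of a first-order chain can be learned only at logarithmic speed in the worst case. The hard instances in Theorem 4 are non-reversible and have small $\rho$, so faster rates may be possible under further assumptions.

Our estimators are designed to establish rates. They use known class constants, split the sample many times and, in Theorem 3, search over very large finite sets. A practical method with the same exponents would be valuable.

Three questions remain open. We have not determined the logarithmic factors on $\mathbb R^q$, nor treated higher-order processes there. We do not know whether the gain at later lags survives under the $L^1$-type smoothness of [5]. Finally, Proposition 8 shows that rates for general processes must restrict memory as well as mixing, and the sharp rates under such restrictions are unknown.
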